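# Cluster points for the smallest generators of number fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M(K)$ be the least Mahler measure of a generator of a number field $K$, and $D_K$ the absolute value of its discriminant. Vaaler and Widmer asked for the cluster points of $\log M(K)/\log D_K$ as $K$ runs over the fields of degree $d$. For even $d$ we show that they form exactly the interval $[\frac1{2(d-1)},\frac12]$. For odd $d$ we show that they include all of $[\frac1{2(d-1)},\frac d{6(d-1)}]$. The odd case rests on an arithmetic version of Max Noether's theorem on pencils of small degree.

## 0. Introduction

Ruppert [Ru] asked how the height of the smallest generator of a number field depends on its discriminant. Vaaler and Widmer [VW, §5] then proposed to find all exponents of the discriminant that occur in a fixed degree. We solve their problem in every even degree, and obtain a whole interval of exponents in every odd degree.

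Let $h$ be the absolute logarithmic Weil height. An algebraic number $\beta$ of degree $d$ has Mahler measure $M(\beta)=\exp(d\,h(\beta))$. For a number field $K$, put
$$M(K)=\min\{M(\beta)\mid K=\mathbb Q(\beta)\}.$$
Let $\mathcal C_d$ be the set of limits of $\log M(K)/\log D_K$ along sequences of fields of degree $d$ with $D_K\to\infty$. It is closed. (The cluster points of [VW] are ours divided by $d$.)

**Theorem A.** *Let $d\ge2$.*

1. *If $d$ is even, then $\mathcal C_d=\left[\frac1{2(d-1)},\frac12\right]$.*
2. *If $3$ divides $d$, then $\mathcal C_d\supset\left[\frac1{2(d-1)},\frac13\right]$.*
3. *If $d\ge5$ is odd, then $\mathcal C_d\supset\left[\frac1{2(d-1)},\frac d{6(d-1)}\right]$, and totally real fields suffice to produce these points.*

To our knowledge, only finitely many points of each $\mathcal C_d$ had been located. The least point is $\frac1{2(d-1)}$, by an inequality of Silverman [Si] and examples of Ruppert and Masser. Widmer [Wi] found the points $\frac1{2(b-1)}$ for the divisors $b>1$ of $d$. Dubickas [Du] proved that $\frac13\in\mathcal C_3$, and that $\max\mathcal C_d\ge\frac{d+1}{2d(d-1)}$ for odd $d$. Further lower bounds for $\max\mathcal C_d$ are obtained in [VW] by counting fields. Exponents for integral generators are studied in [EP] and [De].

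In the other direction, Bhargava and Vemulapalli [BV1, Theorem 1] proved Ruppert's conjecture
$$M(K)\ll_d D_K^{1/2}, \tag{0.1}$$
which we use in (1). They lowered the exponent for odd $d$ in [BV2]. We do not determine $\max\mathcal C_d$ for odd $d$, so in those degrees Theorem A is a partial answer.

Parts (1) and (2) come from interpolating between the examples of Ruppert, Masser, Widmer and Dubickas. Part (3), which includes large prime degrees, needs control of all small elements of a field. For an extension $L=k(\theta)$ of number fields of degree $d$, define
$$e(\theta/k)=d(d-1)\,h(\theta)-\frac{\log N\mathfrak d_{L/k}}{2[k:\mathbb Q]},$$
where $\mathfrak d_{L/k}$ is the relative discriminant. For $\phi\in k(t)$ in lowest terms, let $h(\phi)$ be the projective height of the joint coefficient vector of its numerator and denominator.

**Theorem B.** *Let $L=k(\theta)$ have degree $d$ over $k$. If $\phi\in k(t)$ has degree $j$ with $1\le j\le d/2$, then*
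$$d\,h(\phi(\theta))\ \ge\ jd\,h(\theta)+(d-2j)\,h(\phi)-e(\theta/k)-c_d,$$
*where $c_d$ depends only on $d$.*

Every element of $L\setminus k$ is such a value $\phi(\theta)$. The geometric model is Max Noether's theorem on pencils on plane curves. There, a pencil of small degree gives a Bogomolov unstable bundle, and the destabilizing subsheaf shows that the pencil comes from the ambient surface (see [La]). In our setting the surface is $\mathbb P^1$ over the integers of $k$, and $\phi$ plays the role of the subsheaf. A resultant then gives the inequality directly. It matters that $c_d$ is independent of $k$, since we will apply Theorem B over auxiliary fields of unbounded degree.

Section 1 collects facts on heights and on imaginary quadratic fields. Theorem B is proved in §2. In §3 we construct ideal classes whose first powers have no small representatives. These are used in §4, where Theorem A is proved.

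## 1. Preliminaries

### 1.1. Generators and discriminants

Let $L=k(\theta)$ have degree $d$ over $k$. Silverman's inequality [Si, Theorem 2] states that
$$e(\theta/k)\ge-\tfrac d2\log d. \tag{1.1.1}$$

**Lemma 1.1.2.** *Every $\beta\in L\setminus k$ equals $\phi(\theta)$ for some $\phi\in k(t)$ with $1\le\deg\phi\le d/2$.*

*Proof.* There are more than $d$ elements $\theta^n,\ \beta\theta^n$ with $0\le n\le d/2$. A linear relation among them reads $A(\theta)=\beta B(\theta)$. No nonzero polynomial of degree less than $d$ vanishes at $\theta$, so $B(\theta)\neq0$. Take $\phi=A/B$. ∎

We use two standard facts on a field $K$ of degree $d$. First, $\operatorname{ord}_pD_K$ is bounded in terms of $d$. Second, if $p$ is tame in the Galois closure, then $\operatorname{ord}_pD_K$ is $d$ minus the number of orbits of inertia on the embeddings of $K$.

### 1.2. Imaginary quadratic fields

Let $F\subset\mathbb C$ be a quadratic field of discriminant $-\Delta<0$. A fractional ideal $\mathfrak r$ is *invariant* if $\bar{\mathfrak r}=\mathfrak r$. Such an ideal is a rational number times a product of distinct ramified primes. An integral ideal is *primitive* if no rational prime divides it.

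Write $\mu(\mathfrak c)$ for the least norm of an integral ideal in the class of $\mathfrak c$. Since conjugation inverts classes,
$$\mu(\mathfrak c)=\min_{0\ne c\in\mathfrak c}\ |c|^2/N\mathfrak c .$$
A primitive ideal of norm $A$ has a basis $A,\ (B+\sqrt{-\Delta})/2$ with $|B|\le A$. For such an ideal,
$$\mu(\mathfrak c)\ge\min\left(A,\ \Delta/(4A)\right). \tag{1.2.1}$$

Let $\mathfrak a$ be a nonzero integral ideal and $\nu$ the class number of $F$. Write $\mathfrak a^\nu=(\gamma)$ and choose $\lambda$ with
$$\lambda^\nu=\gamma/\bar\gamma. \tag{1.2.2}$$
Then $\lambda$ has modulus $1$ at every infinite place, and $(\lambda)=\mathfrak a/\bar{\mathfrak a}$ in $F(\lambda)$. The extension $F(\lambda)/\mathbb Q$ is unramified at the primes not dividing $\nu\Delta N\mathfrak a$.

**Lemma 1.2.3.**

(i) *Let $c\in F^\times$ and $i\ge1$. Put $\mathfrak c=c\,\mathfrak a^i$ and $\mathfrak r=\mathfrak c+\bar{\mathfrak c}$. Then*
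$$h(\lambda^ic/\bar c)=\tfrac12\log N(\mathfrak c\mathfrak r^{-1})\ \ge\ \tfrac12\log\mu(\mathfrak a^i\mathfrak r^{-1}).$$

(ii) *If $a,b\in F$ are linearly independent over $\mathbb Q$, then*
$$h(a\lambda:\bar a:b\lambda:\bar b)\ge\tfrac14\log(\Delta/4).$$

*Proof.* (i) The number $\lambda^ic/\bar c$ has modulus $1$ at the infinite places. Its ideal is the quotient of the coprime integral ideals $\mathfrak c\mathfrak r^{-1}$ and $\bar{\mathfrak c}\mathfrak r^{-1}$.

(ii) Let $\mathfrak r$ be the sum of $(a,b)\mathfrak a$ and its conjugate. The four coordinates generate $\mathfrak r\bar{\mathfrak a}^{-1}$, so the height equals
$$\log\max(|a|,|b|)-\tfrac12\log N(\mathfrak r\mathfrak a^{-1}).$$
The vectors $a,b$ are independent and lie in the lattice $\mathfrak r\mathfrak a^{-1}$. Hence $|a||b|$ is at least its covolume $\frac12\sqrt\Delta\,N(\mathfrak r\mathfrak a^{-1})$. ∎

**Lemma 1.2.4.** *Fix $\tau>1$ and let $\Delta\to\infty$. Let $\mathfrak b$ be a fractional ideal and $W$ a positive integer with $\log W\ll\log\Delta$. Then there is $\omega\in\mathfrak b^{-1}$ such that $Q=N(\omega\mathfrak b)$ satisfies*
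$$Q\asymp\Delta^\tau,\qquad \log(Q/Q_0)\ll\log\log\Delta .$$
*Here $Q_0$ is the product of the primes $p\nmid W$ that divide $Q$ exactly once.*

*Proof.* Put $X=\Delta^\tau$. In a reduced basis of $\mathfrak b^{-1}$, the form $N(\omega\mathfrak b)$ is $\asymp Ax^2+Cy^2$, where $1\le A\le C$ and $AC\asymp\Delta$. Let $\Omega$ be the set of $\omega$ whose coordinates are coprime and satisfy
$$\sqrt{X/A}\le x\le2\sqrt{X/A},\qquad \sqrt{X/C}\le y\le2\sqrt{X/C}.$$
Both side lengths tend to infinity, so $\#\Omega\gg X/\sqrt\Delta$. On $\Omega$ we have $Q\asymp X$.

For $\omega\in\Omega$ the ideal $\omega\mathfrak b$ is primitive. Thus $p^s\mid Q$ implies $\omega\in\mathfrak p^s\mathfrak b^{-1}$ for one of the at most two primes $\mathfrak p$ of norm $p$.

A sublattice of index $n$ contains $O(1+X/(n\sqrt\Delta))$ elements of $\Omega$. Indeed, a line through the origin contains at most one of them. If they do not lie on such a line, their number is bounded by a constant times the area of the enclosing ellipse divided by the covolume.

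So the proportion of $\Omega$ with $p^s\mid Q$ is $O(p^{-s}+\sqrt\Delta/X)$. The mean of $\log(Q/Q_0)$ over $\Omega$ is therefore
$$\ll\sum_{p\mid W}\Big(\frac1p+\frac{\sqrt\Delta}X\Big)\log p+\sum_{s\ge2,\ p^s\ll X}\Big(\frac1{p^s}+\frac{\sqrt\Delta}X\Big)\log p\ \ll\ \log\log\Delta+\sqrt{\Delta/X}.$$
Some $\omega$ does at least as well as the mean. ∎

## 2. Heights of values of rational functions (Theorem B)

Represent $\phi$ by a pair $\Phi=(A,B)$ of coprime binary forms of degree $j$ over $k$. For a place $v$ of $k$, put $n_v=[k_v:\mathbb Q_v]/[k:\mathbb Q]$, and give $\bar k_v$ the absolute value extending the usual one of $\mathbb Q_v$.

On $\bar k_v^2$ use the maximum norm if $v$ is finite and the Hermitian norm otherwise. Let $\|\Phi\|_v$ be the supremum of $\|\Phi(z)\|_v$ over unit vectors $z$. At a finite place this is the largest absolute value of a coefficient.

Choose unit vectors $z_1,\dots,z_d\in\bar k_v^2$ representing the conjugates of $(\theta:1)$ over $k$, and set
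$$E_v=\prod_i\frac{\|\Phi(z_i)\|_v}{\|\Phi\|_v},\qquad R_v=\frac{|\operatorname{Res}(A,B)|_v}{\|\Phi\|_v^{2j}},\qquad V_v=\prod_{i<l}|\det(z_i,z_l)|_v.$$
By the definition of the height and the product formula,
$$\begin{aligned}
\sum_vn_v\log E_v&=d\,h(\phi(\theta))-jd\,h(\theta)-d\,h(\phi)+O_d(1),\\
\sum_vn_v\log R_v&=-2j\,h(\phi)+O_d(1),\\
\sum_vn_v\log V_v&=-d(d-1)\,h(\theta)+O_d(1).
\end{aligned}\tag{2.1}$$
The errors come only from the choice of norms at the infinite places, whose weights add up to $1$.

**Claim 2.2.** *If $v$ is infinite, then $R_vV_v\ll_dE_v$. If $v$ is finite, then $R_vV_v\le E_v\,|\mathfrak d_{L/k}|_v^{1/2}$.*

*Proof.* Scale $\Phi$ over $k_v$ so that $\|\Phi\|_v=1$. Let $G_1,\dots,G_d$ be the following forms of degree $d-1$:
$$X^nY^{d-1-j-n}A\quad(0\le n<d-j),\qquad X^nY^{d-1-j-n}B\quad(0\le n<j).$$
They are defined because $2j\le d$. Their coefficient matrix is block triangular. One block is the Sylvester matrix of $A$ and $B$. The other is triangular of size $d-2j$, with diagonal entries $A(1,0)$. Vandermonde's formula gives
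$$|\det(G_n(z_i))|_v=|A(1,0)|_v^{\,d-2j}\,R_vV_v. \tag{2.3}$$

The quantities $E_v,R_v,V_v$ are unchanged by an isometric linear change of variables, and by exchanging $A$ and $B$.

Suppose $v$ is infinite. We may then assume $|A(1,0)|_v\ge1/\sqrt2$. Since $|G_n(z_i)|_v\le\|\Phi(z_i)\|_v$, the left side of (2.3) is at most $d!\,E_v$. This is the first assertion.

Suppose $v$ is finite. Pass to an unramified extension $k'$ of $k_v$ with large residue field, which does not affect the discriminant. We may then choose coordinates in which $A(1,0)$ is a unit and no $z_i$ reduces to $(1:0)$.

In these coordinates we can take $z_i=(\theta'_i,1)$, where the $\theta'_i$ are the conjugates of an element $\theta'$ of the maximal order $\mathcal O$ of $L\otimes_kk'$. All the $G_n(\theta',1)$ lie in the ideal
$$I=(A(\theta',1),B(\theta',1))\subset\mathcal O,$$
whose norm has absolute value $E_v$. For a basis of $I$, the determinant of conjugates has absolute value $E_v|\mathfrak d_{L/k}|_v^{1/2}$. This bounds the left side of (2.3). ∎

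Take logarithms in Claim 2.2, sum with the weights $n_v$, and insert (2.1). Since
$$\sum_{v\nmid\infty}n_v\log|\mathfrak d_{L/k}|_v=-\frac{\log N\mathfrak d_{L/k}}{[k:\mathbb Q]},$$
the result is Theorem B. ∎

## 3. Ideal classes whose powers have no small representatives

We now make the lower bound in Lemma 1.2.3(i) nearly as large as possible.

**Theorem 3.1.** *Let $n\ge1$ and $\varepsilon>0$. There are imaginary quadratic fields $F$ with $\Delta\to\infty$, and primitive ideals $\mathfrak a$ of $F$ with $N\mathfrak a\asymp\sqrt\Delta$, such that*
$$\mu(\mathfrak a^i\mathfrak r)\ge\Delta^{1/2-\varepsilon}$$
*for $1\le i\le n$ and every invariant ideal $\mathfrak r$.*

We obtain $\mathfrak a$ by specializing a divisor on a hyperelliptic curve. This way of producing ideal classes is well known; see [Bu] and [So] for elliptic curves. To control the invariant ideals we use the following case of the theorem of Green, Tao and Ziegler [GT1], [GT2], [GTZ].

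**(3.2)** *Let $\psi_0,\dots,\psi_m$ be affine linear forms on $\mathbb Z^2$ with integer coefficients and constant term $1$. Suppose that their linear parts are pairwise non-proportional and are positive on a nonempty open cone. Then this cone contains infinitely many integer points at which $\psi_0,\dots,\psi_m$ take pairwise distinct prime values.*

The constant term $1$ rules out local obstructions. Their theorem then gives $\gg T^2/(\log T)^{m+1}$ points of size at most $T$ with all values prime, and two values coincide at only $O(T)$ points.

*Proof of Theorem 3.1.* Fix $g\ge2$ with $1/(2g+2)<\varepsilon$, and put $G(x)=\prod_{l=1}^{2g+1}(x-l)$. For $x_0\in\mathbb Q$ with $c=G(x_0)\ne0$, let $C$ be the smooth projective curve $y^2=cG(x)$. It has genus $g$ and the rational point $P=(x_0,c)$. Let $\iota$ be its hyperelliptic involution. The Weierstrass points $W_0,W_1,\dots,W_{2g+1}$, lying over $\infty,1,\dots,2g+1$, are rational.

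**Claim 3.3.** *One can choose $x_0$ so that $H^0(C,\mathcal O(igP+T))=0$ whenever $1\le i\le n$, the divisor $T$ is supported on the Weierstrass points, and $\deg(igP+T)=g-1$.*

Over $\overline{\mathbb Q}$ all these curves are isomorphic to $y^2=G(x)$, and only $P$ moves with $x_0$. Since $2W_l\sim2W_0$, only finitely many classes of $T$ occur.

The divisor $K_C-T$ has degree $g-1+ig\ge2g-1$, so it has exactly $ig$ independent sections. Their Wronskian is nonzero, because the characteristic is zero. Thus $H^0(K_C-T-igP)=0$ for all but finitely many $P$. The claim follows from Riemann–Roch. ∎

Fix such an $x_0$. For $1\le i\le n$ and $I\subset\{1,\dots,2g+1\}$, Riemann–Roch gives an effective divisor $D_{i,I}$ of degree $g$ over $\mathbb Q$ with
$$D_{i,I}\sim igP+\sum_{l\in I}W_l+(g-ig-\#I)W_0. \tag{3.4}$$
By Claim 3.3, no effective divisor in this class contains a Weierstrass point. Since $P'+\iota P'\sim2W_0$ for every geometric point $P'$, it follows also that $D_{i,I}$ and $\iota D_{i,I}$ are disjoint.

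Let $\Sigma$ be a finite $\iota$-stable set of closed points containing $P$, the $W_l$ and the supports of all $D_{i,I}$. Choose $t_0=u_0/v_0\in\mathbb Q\setminus x(\Sigma)$ with $cG(t_0)<0$. Put $L_0(u,v)=v$ and $L_l(u,v)=u-lv$ for $l\ge1$.

Choose a finite set $S$ of primes such that $2$, $c$ and all $L_l(u_0,v_0)$ are $S$-units. Enlarge it so that, over the ring of $S$-integers:

- the curve $C$ has a smooth projective model, to which $x$ extends as a double cover of $\mathbb P^1$;
- the closures of the points of $\Sigma$ are disjoint;
- the functions realizing (3.4) have no vertical zeros or poles.

Let $N_S$ be a high power of $\prod_{p\in S}p$, and consider
$$(u,v)=(u_0,v_0)+N_S(u',v'),$$
with $(u',v')$ in a narrow cone around the ray through $(u_0,v_0)$. Then $t=u/v$ stays close to $t_0$ at infinity and at every prime of $S$.

The forms $\psi_l=L_l(u,v)/L_l(u_0,v_0)$ in $(u',v')$ satisfy the hypotheses of (3.2). We may therefore let $Z=\max(|u|,|v|)$ tend to infinity through pairs for which the $\psi_l$ are distinct primes. Each of them is $\asymp Z$, and $\gcd(u,v)$ has no prime factor outside $S$.

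Put $F=\mathbb Q(\sqrt{cG(t)})$. This field is imaginary, and its ramified primes outside $S$ are exactly the $\psi_l$. Hence $\Delta\asymp Z^{2g+2}$.

The point $R=(t,\sqrt{cG(t)})\in C(F)$ satisfies $\bar R=\iota R$. For a divisor $D$ supported on $\Sigma$, pull back its closure along $R$, and regard the result as a fractional ideal $R^*D$ of $F$ prime to $S$. The map $R^*$ turns sums into products and has the following properties.

(a) We have $\overline{R^*D}=R^*(\iota D)$, and disjoint effective divisors give coprime integral ideals.

(b) The ideal $R^*W_l$ is the ramified prime above $\psi_l$.

(c) If $D$ is fixed and effective, then $N(R^*D)\asymp Z^{\deg D}$. Indeed, $D+\iota D$ is the pull-back under $x$ of the divisor of a primitive binary form $H$ of degree $\deg D$. The norm is the prime-to-$S$ part of $|H(u,v)|$, and $H(u_0,v_0)\ne0$.

(d) The two sides of (3.4) give the same ideal class, up to an ideal of bounded norm. Indeed, the function realizing (3.4) has bounded valuations at $R$ at the places above $S$, because $t$ stays away from $x(\Sigma)$ there.

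Set $\mathfrak a=R^*(gP+W_0)$. By (a), (b) and (c), it is primitive and $N\mathfrak a\asymp Z^{g+1}\asymp\sqrt\Delta$.

Let $\mathfrak r$ be invariant. Up to a rational factor and an ideal of bounded norm, it is a product of some of the $R^*W_l$. Also $R^*(2W_0)$ is principal. So by (d), up to an ideal of bounded norm, the class of $\mathfrak a^i\mathfrak r$ is that of
$$R^*D_{i,I}\qquad\text{or}\qquad R^*(D_{i,I}+W_0)$$
for some $I$. Both ideals are primitive, of norms $\asymp Z^g$ and $\asymp Z^{g+1}$ respectively. Multiplying by an ideal of bounded norm changes $\mu$ by a bounded factor. Therefore (1.2.1) gives
$$\mu(\mathfrak a^i\mathfrak r)\gg Z^g\asymp\Delta^{\frac12-\frac1{2g+2}},$$
which proves the theorem. ∎

## 4. Proof of Theorem A

### 4.1. Odd degree

Fix an odd $d\ge5$ and a real number $\tau>1$. Take $F$ and $\mathfrak a$ from Theorem 3.1, with
$$n=d,\qquad \varepsilon=(\tau-1)/d.$$
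All asymptotic statements in this subsection refer to $\Delta\to\infty$.

Let $\nu$ and $\lambda$ be as in (1.2.2). Apply Lemma 1.2.4 with $\mathfrak b=\mathfrak a^d$ and $W=2d\nu\Delta N\mathfrak a$. We obtain $\omega\in\mathfrak a^{-d}$ and an integral ideal $\mathfrak q=\omega\mathfrak a^d$, whose norm $Q$ satisfies
$$\log Q=\log Q_0+o(\log\Delta)=(\tau+o(1))\log\Delta .$$
The number $\rho=\bar\omega/\omega$ has ideal
$$(\rho)=(\bar{\mathfrak q}/\mathfrak q)\,(\mathfrak a/\bar{\mathfrak a})^d. \tag{4.1.1}$$
Every prime dividing $Q_0$ splits in $F$, and $\rho$ has valuation $\pm1$ at both primes above it. Thus a root $w$ of $w^d=\rho$ has degree $d$ over $F$.

Choose a basis $\alpha_1,\alpha_2$ of $\mathfrak a$ with $|\alpha_i|\ll\sqrt\Delta$. Put $\ell(t)=\alpha_1t+\alpha_2$, and let $\bar\ell$ have the conjugate coefficients. Define $\theta$ by
$$\ell(\theta)/\bar\ell(\theta)=w,\qquad\text{and put}\qquad K=\mathbb Q(\theta).$$

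**Claim 4.1.2.** *The field $K$ is totally real of degree $d$, and $M(\theta)\ll Q^{1/2}\Delta^{(d-2)/4}$.*

*Proof.* The coefficients of $\omega\ell^d$ lie in $\mathfrak q\subset\mathcal O_F$. Hence
$$f=\frac{\omega\ell^d-\bar\omega\bar\ell^d}{\sqrt{-\Delta}}$$
is a nonzero polynomial in $\mathbb Z[t]$ of degree at most $d$, and $f(\theta)=0$. Since $F(\theta)=F(w)$ has degree $d$ over $F$, the field $K$ has degree $d$.

Every complex root of $f$ satisfies $|\ell|=|\bar\ell|$, and so is real. Finally, $|\omega|^2=Q/N\mathfrak a^d\asymp Q\Delta^{-d/2}$. The coefficients of $f$ are therefore $O(Q^{1/2}\Delta^{(d-2)/4})$, which bounds $M(\theta)$. ∎

**Claim 4.1.3.** $\log D_K=(d-1)\left(\tau+\frac12+o(1)\right)\log\Delta$.

*Proof.* Let $\zeta$ be a primitive $d$-th root of unity. Since $\bar\rho=\rho^{-1}$, the field $F(\zeta,w)$ is Galois over $\mathbb Q$. It is tame outside $2d$. By (4.1.1) it is unramified over $F$ outside $dQ$. In particular, only divisors of $2dQ\Delta$ can ramify in $K$.

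The primes dividing $2dQ/Q_0$ contribute $o(\log\Delta)$ to $\log D_K$. A prime $p\mid Q_0$ is totally ramified in $K$ and contributes $(d-1)\log p$.

It remains to consider $p\mid\Delta$ with $p\nmid2dQ$. An inertia group above $p$ has order $2$. Its generator $\sigma$ fixes $\zeta$ and induces conjugation on $F$. The map $\ell/\bar\ell$ identifies the conjugates of $\theta$ with the numbers $\zeta^mw$. Under this identification $\sigma$ acts by
$$\zeta^mw\longmapsto\zeta^{-m}\sigma(w)^{-1}.$$
This is a reflection of $\mathbb Z/d\mathbb Z$. As $d$ is odd, it has $(d+1)/2$ orbits, so $p$ contributes $\frac{d-1}2\log p$.

The product of these last primes is $\Delta^{1-o(1)}$, because $\gcd(Q,\Delta)$ divides $Q/Q_0$. Adding the contributions proves the claim. ∎

**Claim 4.1.4.** *Uniformly for all generators $\beta$ of $K$,*
$$\log M(\beta)\ge\Big(\frac\tau2+\frac{d-2}4-o(1)\Big)\log\Delta .$$

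*Proof.* Put $k=F(\lambda)$, $w_0=w/\lambda$ and $L=k(w_0)=kK$.

The primes dividing $Q_0$ are unramified in $k$. Thus $\rho$ has valuation $\pm1$ at every prime of $k$ above them. It follows that $[L:k]=d$ and that $Q_0^{d-1}$ divides $\mathfrak d_{L/k}$.

Since $w_0^{-d}=\lambda^d\omega/\bar\omega$, Lemma 1.2.3(i) gives
$$\tfrac12\log Q_0\le d\,h(w_0)\le\tfrac12\log Q .$$
Consequently
$$e(w_0/k)\le\tfrac{d-1}2\log(Q/Q_0)=o(\log\Delta).$$

By Lemma 1.1.2, $\beta=A(\theta)/B(\theta)$ for coprime $A,B\in\mathbb Q[t]$ whose larger degree $j$ satisfies $1\le j<d/2$. Expand
$$A=\sum_{m=0}^ja_m\ell^m\bar\ell^{\,j-m},\qquad B=\sum_{m=0}^jb_m\ell^m\bar\ell^{\,j-m}.$$
The coefficients lie in $F$ and satisfy $a_{j-m}=\bar a_m$ and $b_{j-m}=\bar b_m$. Then $\beta=\phi(w_0)$, where
$$\phi(X)=\frac{\sum_ma_m\lambda^mX^m}{\sum_mb_m\lambda^mX^m}\in k(X).$$
This function differs from $A/B$ by a Möbius substitution, so it has degree $j$. Theorem B over $k$ yields
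$$\log M(\beta)\ge\frac{j\tau}2\log\Delta+(d-2j)\,h(\phi)-o(\log\Delta). \tag{4.1.5}$$

Suppose $j=1$. Then $a_1$ and $b_1$ are linearly independent over $\mathbb Q$, and Lemma 1.2.3(ii) gives $h(\phi)\ge\frac14\log(\Delta/4)$. The claim follows from (4.1.5).

Suppose $j\ge2$. As $\phi$ is not constant, there is $m>j/2$ for which one of $a_m,b_m$ is nonzero; call it $c$. Both $c\lambda^m$ and $\bar c\lambda^{j-m}$ are coefficients of $\phi$. Put $i=2m-j$, so that $1\le i\le j$. Lemma 1.2.3(i) and Theorem 3.1 give
$$h(\phi)\ge h(\lambda^ic/\bar c)\ge\Big(\frac14-\frac\varepsilon2\Big)\log\Delta .$$
By the choice of $\varepsilon$,
$$\begin{aligned}
\frac{j\tau}2+(d-2j)\Big(\frac14-\frac\varepsilon2\Big)
&=\frac\tau2+\frac{d-2}4+\frac{(j-1)(\tau-1)-(d-2j)\varepsilon}2\\
&\ge\frac\tau2+\frac{d-2}4 .
\end{aligned}$$
So the claim follows from (4.1.5) in this case too. ∎

The three claims show that
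$$\frac{\log M(K)}{\log D_K}\longrightarrow\frac{2\tau+d-2}{2(d-1)(2\tau+1)}.$$
As $\tau$ runs over $(1,\infty)$, this limit takes every value strictly between $\frac1{2(d-1)}$ and $\frac d{6(d-1)}$. Diagonal sequences give the endpoints. This proves (3). ∎

### 4.2. Even degree

**Proposition 4.2.1.** *If $b>1$ divides $d$, then $\mathcal C_d\supset\left[\frac1{2(d-1)},\frac1{2(b-1)}\right]$.*

*Proof.* Write $d=bm$. Choose distinct primes $p,q,r,s>d$ with $p<q<2p$ and $r<s<2r$. Put
$$\theta=\Big(\frac{p\,r^m}{q\,s^m}\Big)^{1/d},\qquad K=\mathbb Q(\theta),\qquad k=\mathbb Q(\theta^bs/r)=\mathbb Q\big((p/q)^{1/m}\big).$$
The primes $p$ and $q$ are totally ramified in $K$, which has degree $d$. The primes $r$ and $s$ are unramified in $k$, and all primes above them are totally ramified in $K/k$. Any other ramified prime divides $d$. Hence
$$D_K\asymp(pq)^{d-1}(rs)^{m(b-1)},\qquad N\mathfrak d_{K/k}\asymp(pq)^{b-1}(rs)^{m(b-1)}.$$

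A generator of $K$ over $\mathbb Q$ also generates $K$ over $k$. So (1.1.1), applied to $K/k$, gives
$$M(K)\gg(N\mathfrak d_{K/k})^{1/(2b-2)}\asymp p\,r^m.$$
On the other hand $M(\theta)=qs^m\asymp p\,r^m$.

Let the primes tend to infinity with $m\log r/\log p\to\sigma\in(0,\infty)$. Then
$$\frac{\log M(K)}{\log D_K}\longrightarrow\frac{1+\sigma}{2(d-1)+2(b-1)\sigma}.$$
The closure of the set of these values is the stated interval. ∎

For even $d$, take $b=2$ to obtain $\mathcal C_d\supset[\frac1{2(d-1)},\frac12]$. The reverse inclusion follows from (1.1.1) and (0.1). This proves (1). ∎

### 4.3. Degree divisible by three

Let $d=3m$. By Proposition 4.2.1, it suffices to show that $(\frac14,\frac13)\subset\mathcal C_d$.

Fix a field $k=\mathbb Q(\kappa)$ of degree $m$. For large primes $q<p$, let $\theta$ be the real cube root of $p/q$, and put $K=k(\theta)$. Then $[K:\mathbb Q]=d$ and $D_K\asymp(pq)^{2m}$.

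**Claim 4.3.1.** $M(K)\asymp(p^2q)^{m/3}$.

*Proof.* The cubic number $\theta-\lfloor\theta\rfloor$ has Mahler measure $\ll q\theta^2=(p^2q)^{1/3}$. Adding a suitable bounded integer multiple of $\kappa$ gives a generator of $K$, and changes the height by $O(1)$. This proves the upper bound.

For the lower bound, let $\beta$ generate $K$. Let $f$ be its monic minimal polynomial over $k$, and $\mathfrak f$ the fractional ideal generated by the coefficients of $f$. By Gauss's lemma,
$$M(\beta)=N(\mathfrak f)^{-1}\prod_{\sigma:K\to\mathbb C}\max(1,|\sigma\beta|),$$
and the coefficients of $f(X)/(X-\beta)$ lie in $\mathfrak f\mathcal O_K$. These coefficients form a basis of $K$ over $k$.

The number $\xi=\theta/p$ has valuation $-2$ above $p$ and $-1$ above $q$, and is a unit elsewhere. So it lies in the inverse different of $K/k$. Hence some coefficient $\eta$ of $f(X)/(X-\beta)$ satisfies
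$$0\ne\operatorname{Tr}_{K/k}(\xi\eta)\in\mathfrak f.$$
All conjugates of $\xi$ have modulus $(p^2q)^{-1/3}$. Taking the norm to $\mathbb Q$, we find
$$N\mathfrak f\ll(p^2q)^{-m/3}\prod_\sigma\max(1,|\sigma\beta|).$$
This is the lower bound. ∎

Let $p,q\to\infty$ with $\log q/\log p\to s\in(0,1)$. Then
$$\frac{\log M(K)}{\log D_K}\longrightarrow\frac{2+s}{6(1+s)},$$
and these limits fill $(\frac14,\frac13)$. This proves (2) and completes the proof of Theorem A. ∎
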